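\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,microtype}
\usepackage[hidelinks]{hyperref}
\calclayout
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\title{The mixing time of scale-free percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We find the order of the worst-case mixing time and of the relaxation time for scale-free percolation with finite mean degree on a $d$-dimensional torus. Both times are determined up to constant factors, except on one critical line in dimensions one and two. For $d=1$ this proves a conjecture of Cipriani and Salvi, without the logarithmic factor that the conjecture allows. The result holds when all lattice edges are present. If the degree tail has index below two, it also holds on the giant component of the model without these edges. The lower bounds come from test functions. For the upper bounds we cut the graph into connected blocks, join them by a reserved layer of independent edges or by edges between hubs, and obtain a Poincar\'e inequality with no logarithmic loss.
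\end{abstract}
\maketitle

\section{Introduction}
A walk on a spatial graph has two ways to reach the far side of the space. It can diffuse, or it can wait until it crosses an edge of macroscopic length. If $M$ out of order $n$ edges are that long, the wait should take about $n/M$ steps. Heavy-tailed degrees make this guess less safe, because the long edges may end at a few hubs and the stationary measure has large atoms there. We prove that in scale-free percolation the faster of the two mechanisms sets the order of the mixing time.

Let $\TT=(\mathbb Z/N\mathbb Z)^d$ and $n=N^d$, and let $|x-y|$ be the Euclidean distance on the torus. Fix $\alpha,\lambda>0$ and $\tau>1$. The vertices carry independent variables $W_x$ with $\PP(W_x>t)=t^{-(\tau-1)}$ for $t\ge1$. Given these, distinct vertices are joined independently with probability
\begin{equation}\label{eq:model}
 1-\exp\bigl(-\lambda W_xW_y|x-y|^{-\alpha}\bigr).
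\end{equation}
This is the model of Deijfen, van der Hofstad and Hooghiemstra~\cite{DHH}. We assume throughout that
\begin{equation}\label{eq:hyp}
 b:=\min\{a,\gamma\}>1,\qquad\text{where}\quad a=\alpha/d,\quad \gamma=\alpha(\tau-1)/d.
\end{equation}
The mean degree is then bounded, and $\gamma$ is the tail index of the degrees. We consider the resulting graph $G$ in two settings.
\begin{itemize}
\item[(A)] All nearest-neighbor edges are added, as in~\cite{CS}.
\item[(B)] No edges are added, and $\gamma<2$.
\end{itemize}

Let $\cC$ be the largest component, which is all of $\TT$ in setting (A). Let $P$ be the transition matrix of the half-lazy simple random walk on $\cC$, and let $\pi$ be its stationary law. Write $\vol(S)=\sum_{x\in S}\deg(x)$ and $\cE(f)=\sum_{xy\in E(G)}(f(x)-f(y))^2$. The mixing and relaxation times are
\begin{align*}
 \tmix&=\min\bigl\{t:\max_{x\in\cC}\|P^t(x,\cdot)-\pi\|_{\rm TV}\le1/4\bigr\},\\
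 \trel&=\sup_{f}\frac{2\min_z\sum_{x\in\cC}\deg(x)(f(x)-z)^2}{\cE(f)},
\end{align*}
where $f$ ranges over the nonconstant functions on $\cC$. Put $b_*=1+\min\{1,2/d\}$. Put $\sigma=0$ if $\tau>2$, $\sigma=1$ if $\tau<2$, and $\sigma=2$ if $\tau=2$. These three cases are $a<\gamma$, $a>\gamma$ and $a=\gamma$. Define
\begin{equation}\label{eq:T}
 T(v)=\begin{cases}
 v^{b-1}(\log v)^{-\sigma},& b<b_*,\\
 v^{2/d}(\log v)^{-\sigma-1},& b=b_*,\ d\ge3,\\
 v^{2/d},& b>b_*.
 \end{cases}
\end{equation}
The positive constants $c,C$ depend only on $d,\alpha,\tau,\lambda$ and may change between occurrences. An event holds with high probability if its probability tends to one as $N\to\infty$.

\begin{theorem}[Mixing and relaxation]\label{thm:main}
Assume \eqref{eq:hyp}, and if $d\le2$ assume also that $b\ne2$. In both settings, with high probability,
\[
 c\,T(n)\le\trel\le C\,T(n),\qquad c\,T(n)\le\tmix\le C\,T(n).
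\]
If $d=b=2$, then with high probability both times lie between $N^2/(\log N)^4$ and $CN^2$.
\end{theorem}

For example, take $d=1$, $1<\alpha<2$ and $\tau>2$. Cipriani and Salvi~\cite{CS} conjectured that in setting (A) the mixing time is at most $N^{\alpha-1}$ times a power of $\log N$. Theorem~\ref{thm:main} shows that it has order exactly $N^{\alpha-1}$. At $\tau=2$ the order becomes $N^{\alpha-1}/(\log N)^2$, and for $\tau<2$ and $\gamma<2$ it is $N^{\gamma-1}/\log N$. Whenever the theorem gives matching bounds, $\tmix$ and $\trel$ are comparable, so there is no cutoff~\cite[Chapter 18]{LP}. We do not determine the exponent for $d=1$, $b=2$, and we do not treat $\gamma\ge2$ without the lattice edges.

\subsection*{The time scale of a box}
The upper bounds follow from an inequality that holds at a polynomial range of scales. This range is what allows us to pass from $\trel$ to $\tmix$ without losing a logarithm.

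\begin{theorem}[Local Poincar\'e inequality]\label{thm:local}
Under the hypotheses of the first assertion of Theorem~\ref{thm:main}, there is $\eps>0$ such that the following holds with high probability. For every $v\in[n^{1-\eps},n]$, the component $\cC$ has a partition into sets $S$ with $cv\le\vol(S)\le Cv$ such that, for all $f:\cC\to\mathbb R$,
\begin{equation}\label{eq:local}
 \sum_S\min_z\sum_{x\in S}\deg(x)(f(x)-z)^2\le C\,T(v)\,\cE(f).
\end{equation}
For $v=n$ the partition has one part. If $d\le2$ and $b=2$, the same holds with $v^{2/d}$ in place of $T(v)$.
\end{theorem}

\subsection*{Relation to previous work}
Cipriani and Salvi~\cite{CS} studied setting (A) with $d=\lambda=1$. Up to slowly varying factors they found the mixing time for $\tau<2$, $1<\gamma<2$, and for $b>2$. In the range of their conjecture they proved the lower bound up to logarithms. (The arXiv version of~\cite{CS} prints the logarithms in these lower bounds with a positive exponent. We read the exponent as negative, since Theorem~\ref{thm:main} excludes a positive one.) For long-range percolation, which has no vertex weights, bounds up to logarithms are due to Benjamini, Berger and Yadin~\cite{BBY} for $d=1$ and to Crawford and Sly~\cite{CrS} in general dimension. Mitsche and Scali~\cite{MS} recently found the order of its mixing time in the diffusive regime. Kiwi and Mitsche~\cite{KM} determined up to logarithms the spectral gap of random hyperbolic graphs, which correspond to $d=1$ and $a=\infty$.

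Our method comes from Koval's upper bound for random intersection graphs~\cite[Section 4]{Kov}, which builds on Krivelevich, Reichman and Samotij~\cite{KRS}. Koval reserves a layer of independent edges, cuts the rest of the graph into connected blocks, and uses the reserved edges to obtain a Poincar\'e inequality on a spanning subgraph of the giant. We use this comparison recursively in Section~\ref{sec:sprinkle}, and again in Section~\ref{sec:span} to reach every vertex of $\cC$. In~\cite{Kov} the comparison costs a power of $\log n$ and a factor of the maximum degree. Here both losses have to be removed. We confine the logarithms to boxes of polynomially smaller volume, and we spread the mass of each hub over its neighbors.

Several other ingredients have precedents. Contracting boxes to obtain an expander goes back to~\cite{BBY}, and the bounded resistances in Section~\ref{sec:sprinkle} are a finite form of Berger's transience theorem~\cite{Ber}. Hierarchies of hubs appear in~\cite{HHJ,KM}. Replacing lattice edges by local detours is in the spirit of~\cite{AP}. The cut edges in Section~\ref{sec:lower} were used in~\cite{BBY,CS}.

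\section{Hubs and anchors}\label{sec:hubs}

We call $U_x=W_x^{1/a}$ the weight of $x$. Then $\PP(U_x>u)=u^{-\gamma}$ for $u\ge1$, and the exponent in \eqref{eq:model} equals $-\lambda(U_xU_y/r)^a$ with $r=|x-y|^d$. Let $\iota=1$ if $a=\gamma$ and $\iota=0$ otherwise. Integrating over $U_y$ and then over $U_x$ gives
\begin{equation}\label{eq:edge}
\begin{aligned}
 \PP(x\sim y\mid U_x=u)&\le C(u/r)^b\bigl(1+\log_+(r/u)\bigr)^\iota,\\
 \PP(x\sim y)&\le Cr^{-b}(1+\log r)^\sigma .
\end{aligned}
\end{equation}

Since $W_xW_y\ge1$, we can write $G=G'\cup G''$, where the two layers are obtained by replacing $W_xW_y$ in \eqref{eq:model} by $W_xW_y-\frac12$ and by $\frac12$. The reserved layer $G''$ is independent of the weights and of $G'$. In setting (A) the lattice edges belong to $G'$.

Identify $\TT$ with $\{0,\dots,N-1\}^d$ and put $J=\lfloor\log_2N\rfloor$. For $0\le j\le J$, group the vertices according to the values $\lfloor2^{J-j}x_i/N\rfloor$, $1\le i\le d$. The groups are the \emph{boxes} of level $j$ and \emph{scale} $v_j=2^{dj}$. Their sides lie between $2^j$ and $2^{j+1}$. A box of scale $v$ is a grid of $v/u$ boxes of any smaller scale $u$, and $\TT$ is the only box of level $J$. Write $Q_j(x)$ for the box of level $j$ containing $x$. The scale \emph{about} $s$ is the largest scale not exceeding $s$.

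Fix a sufficiently small $\eps>0$, depending only on the parameters. Let $w$ be the scale about $n^{1-3\eps}$, and call the boxes of scale $w$ \emph{fine}. The letters $F,F'$ always denote fine boxes.

A random variable is \emph{local} to a box $Q$ if it is determined by the weights and the edges of both layers inside the union of $Q$ and the boxes of the same level that touch $Q$. Sorting boxes by their grid position modulo four splits local variables into $4^d$ independent families. So if $X_Q\in[0,M]$ are local to $k$ boxes of one level, Hoeffding's inequality gives
\begin{equation}\label{eq:hoeff}
 \PP\Bigl(\Bigl|\sum_Q(X_Q-\EE X_Q)\Bigr|>tk\Bigr)\le C\exp(-ckt^2/M^2).
\end{equation}
For a power of two $t\ge1$, put $V_t(Q)=\{x\in Q:t\le U_x<2t\}$.

\begin{lemma}\label{lem:regular}
The following hold with high probability.
\begin{itemize}
\item[(i)] For every $x$ we have $U_x\le n^{1/\gamma}\log n$ and $\deg(x)\le C(U_x+\log n)$, and at most $C\log n$ vertices $y$ satisfy $|x-y|^d\le U_y$.
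\item[(ii)] Distinct vertices $x,y$ are adjacent whenever $U_xU_y\ge|x-y|^d\log^2n$.
\item[(iii)] If $Q$ has scale $u$ and $ut^{-\gamma}\ge\log^2n$, then $cut^{-\gamma}\le|V_t(Q)|\le Cut^{-\gamma}$.
\item[(iv)] Every fine box has $\vol(F)\le Cw$, and at most $n^{1-4\eps}$ edges join different fine boxes.
\end{itemize}
\end{lemma}

\begin{proof}
Given $U_x$, the edges at $x$ are independent, and by \eqref{eq:edge} their expected number is at most $CU_x$. The last count in (i) is a sum of independent indicators with bounded mean, because $\gamma>1$. Union bounds and Chernoff bounds now give (i)--(iii).

For (iv), let $u=v_j$ be the scale about $n^{1/4}$, and call an edge short if its length is at most $2^j$. By \eqref{eq:edge}, the expected number of other edges is at most $Cnu^{1-b}\log^2n$. The expected number of short edges between different fine boxes is at most $Cn(u/w)^{1/d}$. Both bounds are $o(n^{1-4\eps})$ for small $\eps$, so Markov's inequality applies. The number of ends of short edges in a box of scale $u$ is local, has mean at most $Cu$, and never exceeds $Cu^2$. By \eqref{eq:hoeff} its sum over each fine box is at most $Cw$.
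\end{proof}

The next lemma provides a substitute for the lattice in setting (B). A \emph{lattice pair} is a pair of nearest neighbors in $\{0,\dots,N-1\}^d$.

\begin{lemma}\label{lem:frame}
There are a constant $\eta>0$, a level $j_*$ whose scale $\ell$ lies between $\log^4n$ and $\log^Cn$, and an event $\Omega$ of high probability with the following property. There exist a map $\phi:\TT\to\TT$ and levels $j(x)\le j_*$, determined like $\Omega$ by the weights and $G'$, such that:
\begin{itemize}
\item[(i)] $\phi(\phi(x))=\phi(x)\in Q_{j(x)}(x)$, and $j(x)$ and $\phi(x)$ are local to $Q_{j_*}(x)$.
\item[(ii)] $\PP(j(x)>j)\le C\exp(-v_j^\eta)$.
\item[(iii)] On $\Omega$, for every lattice pair $xy$, a simple path of $G'$ joins $\phi(x)$ to $\phi(y)$ inside $Q_k(x)\cup Q_k(y)$, where $k=\max\{j(x),j(y)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
In setting (A) take $\phi(x)=x$ and $j(x)=0$. In setting (B), call the vertex of largest weight in a box its leader. A box is good if its leader is equal or $G'$-adjacent to the leader of its parent and to the leader of each box of its own level that shares a face with it. Choose $\beta\in(1/2,1/\gamma)$. The leader of a box of scale $v$ has weight below $v^\beta$ with probability at most $\exp(-v^{1-\beta\gamma})$. Two vertices of weight at least $v^\beta$ with $|x-y|^d\le Cv$ are nonadjacent in $G'$ with probability at most $\exp(-cv^{a(2\beta-1)})$. So a box of scale $v$ fails to be good with probability at most $C\exp(-v^\eta)$, for some $\eta>0$.

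Let $j_*$ be the first level with scale at least $(\log n)^{4+2/\eta}$, and let $\Omega$ be the event that all boxes of this level are good. Let $j(x)$ be the least $j\le j_*$ such that $Q_i(x)$ is good for all $j\le i<j_*$. Let $\phi(x)$ be the leader of $Q_{j(x)}(x)$. Then (ii) follows by summing over levels. If $h=\phi(x)$, then $j(h)\le j(x)$, and $h$ leads every box that contains it up to level $j(x)$. This gives (i). For (iii), follow the leaders from $\phi(x)$ up to level $k$, step to the leader of $Q_k(y)$, descend to $\phi(y)$, and erase loops.
\end{proof}

The fixed points of $\phi$ are called \emph{anchors}. A box of level $j$ is \emph{closed} if $j(x)\le j$ for all its vertices. Every box of level at least $j_*$ is closed. A closed box $Q$ is mapped into itself by $\phi$, so it contains an anchor, and on $\Omega$ all its anchors lie in one component of $G'[Q]$. By Lemma~\ref{lem:frame}(ii), boxes of a large fixed level are closed with probability at least $1/2$, and $\EE v_{j(x)}^2\le C$. Applying \eqref{eq:hoeff} at level $j_*$, we find that with high probability, for every $F$,
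\begin{equation}\label{eq:anchors}
 \#\{\text{anchors in }F\}\ge cw,\qquad \sum_{x\in F}v_{j(x)}^2\le Cw .
\end{equation}

Call $x$ \emph{heavy} if $U_x\ge\ell^2$, and in that case let $Q(x)$ be the box of scale about $U_x/\ell$ that contains it. On the event of Lemma~\ref{lem:regular}, the box $Q(x)$ lies in a fine box, and $x$ is adjacent to all its other vertices. It contains $Q_{j_*}(x)$ and at least $cU_x/\ell^2$ anchors.

For $f:\TT\to\mathbb R$ put $\tilde f=f\circ\phi$, and let $f_Q$ be the mean of $\tilde f$ over $Q$. Write $\cE_Q(f)$ for the part of $\cE(f)$ that comes from edges with both ends in $Q$. Let $\sP(Q)\in[0,\infty]$ be the least constant such that
\[
 \sum_{x\in Q}(\tilde f(x)-f_Q)^2\le\sP(Q)\,\cE_Q(f)\qquad\text{for all }f.
\]
We will often use that $(f(x)-f(y))^2\le|Q|\,\cE_Q(f)$ when $x$ and $y$ are connected in $G[Q]$.

\section{Crossing the torus}\label{sec:lower}

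We first prove the lower bounds and deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:local}. We use that all anchors belong to $\cC$ with high probability, which is part of Lemma~\ref{lem:blocks}.

\begin{proposition}\label{prop:lower}
With high probability $\trel\ge cT(n)$ whenever $T$ is defined by \eqref{eq:T}. If $d=b=2$, then $\trel\ge cN^2/(\log N)^{7/2}$ with high probability.
\end{proposition}

\begin{proof}
Take $f(x)=\cos(2\pi x_1/N)$ on $\cC$. By \eqref{eq:anchors}, $\min_z\sum\deg(x)(f(x)-z)^2\ge cn$. Also $\cE(f)\le CZ$, where
\[
 Z=\sum_{xy\in E(G)}|x-y|^2/N^2.
\]
Hence $\trel\ge cn/Z$.

Suppose that $b\le b_*$ and $b<2$. Then \eqref{eq:edge} gives $\EE Z\le Cn/T(n)$, and $n/T(n)\to\infty$. Let $Z'$ be the part of $Z$ from edges whose two weights are at most $u_n=(n\log\log n)^{1/\gamma}$. Then $Z'=Z$ with high probability. Disjoint pairs contribute independently, and pairs sharing one vertex are independent given its weight. Therefore $\Var Z'\le C(1+g)\EE Z$, where
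\[
 g=\sum_y\frac{|y|^2}{N^2}\,\PP(0\sim y\mid U_0=u_n)
 \le C\,\frac{u_n^b}{n}\,(\log n)^{\iota-\sigma}\,\frac n{T(n)} .
\]
If $a<\gamma$, then $u_n^b/n\to0$ and $\iota=\sigma$. Otherwise $u_n^b/n=\log\log n$ and $\iota-\sigma=-1$. In both cases $g=o(n/T(n))$, and Chebyshev's inequality gives $Z\le Cn/T(n)$ with high probability.

If $b>1+2/d$, then $\sum_y|y|^2\PP(0\sim y)$ is bounded. Edges longer than $\log n$ contribute $o(n)$ to $N^2\EE Z$, and by \eqref{eq:hoeff} the others contribute at most $Cn$ to $N^2Z$ with high probability. If $d=b=2$, then $\EE Z\le C\log^3n$, and Markov's inequality suffices.

It remains to treat $d=1$ and $b>2$, which occurs only in setting (A). Say that an edge of length at least two covers the lattice edges on a shortest arc between its ends. In the model on $\mathbb Z$, the expected number of edges covering $\{0,1\}$ is finite by \eqref{eq:edge}. Given the weights, their probabilities are thus almost surely summable and less than one. So none of them is present with some probability $q>0$. On the cycle, edges longer than $\log N$ cover $o(N)$ lattice edges in expectation. Applying \eqref{eq:hoeff} to the shorter edges, we find with high probability $k=\lfloor qN/6\rfloor$ uncovered lattice edges in each quarter of the cycle. Let $f$ increase by one across those in the first quarter, decrease by one across those in the third, and be constant across all other lattice edges. Then $\cE(f)=2k$, and the values of $f$ on the second and fourth quarters differ by $k$. Hence $\trel\ge cNk\ge cN^2$.
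\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds follow from Proposition~\ref{prop:lower} and the inequality $\tmix\ge(\trel-1)\log2$, see~\cite[Chapter 12]{LP}. Theorem~\ref{thm:local} with $v=n$ gives $\trel\le CT(n)$ and $\vol(\cC)\le Cn$. Here and below, read $T(v)=v$ when $d=b=2$.

Let $\Lambda(s)$ be the infimum of $\langle f,(I-P)f\rangle_\pi/\Var_\pi f$ over nonconstant $f\ge0$ whose support has stationary mass at most $s$. The spectral profile bound of Goel, Montenegro and Tetali~\cite{GMT}, in its form for lazy chains, states that
\[
 \tmix\le C\Bigl(1+\int_{4\min\pi}^{16}\frac{ds}{s\Lambda(s)}\Bigr).
\]
Always $1/\Lambda(s)\le\trel$. For $s$ below a small constant, apply Theorem~\ref{thm:local} with $v=\max\{n^{1-\eps},Csn\}$, so that the support of $f$ has at most half the volume of any part $S$. Then $\sum_S\deg(x)f(x)^2\le6\sum_S\deg(x)(f(x)-z)^2$ for every $z$, and therefore $1/\Lambda(s)\le CT(v)$. In this range $T(v)\le C(v/n)^\theta T(n)$ for some $\theta>0$. Since $\min\pi\ge c/n$, the integral is at most $CT(n)(1+n^{-\eps\theta}\log n)$.
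\end{proof}

\section{Sprinkled edges}\label{sec:sprinkle}

Let $\rho$ be the scale about $n^{1-2\eps}$. For $F\ne F'$, let $r_{FF'}$ be the least power of two that is at least $\rho$ and at least $|x-y|^d$ for all $x\in F$, $y\in F'$. Put
\[
 s_{FF'}=w^2\,r_{FF'}^{-b}\,(\log n)^\sigma .
\]
For distant boxes this is the order of the expected number of edges between them. Given $F$, at most $Cr/w$ boxes $F'$ have $r_{FF'}\le r$. Hence
\begin{equation}\label{eq:row}
 \sum_{F'}s_{FF'}\le Cw\rho^{1-b}(\log n)^\sigma .
\end{equation}

\begin{proposition}\label{prop:coarse}
Let $b<2$. With high probability $\sP(F)\le w^{b-1}\log^Cn$ for every $F$, and for all $f$,
\begin{equation}\label{eq:coarse}
 \sum_{\{F,F'\}}s_{FF'}(f_F-f_{F'})^2\le C\,\cE(f).
\end{equation}
\end{proposition}

This section treats $a<\gamma$, and the next one treats $\gamma\le a$. We begin with a bound that loses logarithms. These are logarithms of the scale of the box, not of $n$, so the bound is useful for small boxes too.

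\begin{lemma}\label{lem:recursive}
Let $a<2$, and let $B$ be a box of scale $v\ge C$. With probability at least $1-v^{-2}$, either $\Omega$ fails or $\sP(B)\le v^{a-1}\log^Cv$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the scale about $(\log v)^{2+2/\eta}$. By Lemma~\ref{lem:frame}(ii), all boxes of scale $\kappa$ in $B$ are closed, except with probability $v^{-3}$. Condition on weights and a layer $G'$ for which this holds and $\Omega$ occurs. For a box $Q\subseteq B$ of scale $u\ge\kappa$, let $\sR(Q)$ be the least constant such that $(\tilde f(x)-\tilde f(y))^2\le\sR(Q)\cE_Q(f)$ for all $f$ and all $x,y\in Q$. Then $\sR(Q)\le|Q|$, and $Q$ contains at least $u/\kappa$ anchors.

Suppose that $u^{1-a/2}\ge\kappa^3$. Cut $Q$ into $k=u/m$ boxes $Q^1,\dots,Q^k$, where $m$ is the scale about $u^{a-1}\kappa^3\le u^{a/2}$. Different pairs of these boxes are joined by a $G''$-edge between anchors independently, each with probability at least $p=c(m/\kappa)^2u^{-a}$. Here $p<1$ and $c\kappa\le kp\le C\kappa$. So the graph of joined boxes contains a copy of $G(k,p)$.

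By Chernoff and union bounds, outside an event of probability $Cve^{-c\kappa}$ this copy has maximum degree at most $2kp$, and every set of $i\le k/2$ of its vertices has at least $ikp/4$ outgoing edges. Cheeger's inequality then bounds its Laplacian gap below by $kp/64$. These events hold for all $Q\subseteq B$ at once, except with probability $v^{-3}$.

Put $R=\max\{1,\sR(Q^1),\dots,\sR(Q^k)\}$. If an edge $xy$ joins anchors of $Q^i$ and $Q^{i'}$, then
\[
 (f_{Q^i}-f_{Q^{i'}})^2\le3R\,\cE_{Q^i}(f)+3(f(x)-f(y))^2+3R\,\cE_{Q^{i'}}(f).
\]
Sum this over the edges of the copy of $G(k,p)$ and use the gap and degree bounds. With $z$ the mean of the numbers $f_{Q^i}$, we obtain $\sum_i(f_{Q^i}-z)^2\le CR\,\cE_Q(f)$. It follows that
\[
 \sR(Q)\le CR,\qquad \sP(Q)\le CmR .
\]
Each step multiplies the logarithm of the scale by at most $a/2<1$. After $O(\log\log v)$ steps the scale is below $\kappa^{6/(2-a)}$, where we use $\sR(Q)\le|Q|$. Thus $R\le\log^Cv$ at every step, and the step with $Q=B$ gives the lemma.
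\end{proof}

To remove the logarithms we keep only long edges whose ends are at bounded resistance from their surroundings.

\begin{proof}[Proof of Proposition~\ref{prop:coarse} for $a<\gamma$]
Here $b=a$ and $\sigma=0$. The bound on $\sP(F)$ follows from Lemma~\ref{lem:recursive} and a union bound. Let $m$ be the scale about $\rho^{a-1}$, and call the boxes of scale $m$ cells. An anchor $x$ in a cell $Q$ is \emph{open} if
\[
 (f(x)-f_Q)^2\le C_1\cE_Q(f)\qquad\text{for all }f.
\]

We claim that, for a suitable constant $C_1$, each cell contains at least $cm$ open anchors in expectation. Fix a large constant $j_0$ and a vertex $y\in Q$, and write $Q_j=Q_j(y)$. With probability at least $1/2$, the event $\Omega$ occurs, $Q_{j_0}$ is closed, and the bound of Lemma~\ref{lem:recursive} holds for every $Q_j$ with $j\ge j_0$. Take an anchor $x\in Q_{j_0}$. Then $(f(x)-f_{Q_{j_0}})^2\le|Q_{j_0}|\cE_Q(f)$, and whenever $j\ge j_0$ and $Q_{j+1}\subseteq Q$,
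\[
 (f_{Q_j}-f_{Q_{j+1}})^2\le\frac{\sP(Q_{j+1})}{|Q_j|}\,\cE_Q(f)
 \le Cv_j^{a-2}(\log v_j)^C\,\cE_Q(f).
\]
The square roots of these coefficients are summable because $a<2$. So $x$ is open, and the claim follows by summing over the $m/v_{j_0}$ boxes of level $j_0$ in $Q$.

The number of open anchors in a cell is local to that cell and is at most $2^dm$. Also $w/m$ is at least a positive power of $n$. By \eqref{eq:hoeff} there is an integer $M\ge cw/m$ such that, with high probability, every fine box has $2M$ cells containing at least $cm$ open anchors each. Call these cells rich. Condition on the weights, on $G'$, and on the edges of $G''$ inside cells. A rich cell in $F$ and a rich cell in $F'$ are then joined by a $G''$-edge between open anchors with probability at least $p_{FF'}=cm^2r_{FF'}^{-a}$, independently over pairs of cells.

We now select $\lceil c_1s_{FF'}\rceil$ such edges for each pair $\{F,F'\}$, using no cell twice. By \eqref{eq:row}, for small $c_1$ this uses at most $M$ cells in any fine box. Treat the pairs $\{F,F'\}$ in turn. Examine pairs of unused rich cells one at a time, and on finding an edge select it and mark both cells as used. At least $M$ rich cells remain unused on each side. So we can run out of pairs only after examining at least $M^2$ of them. Since $M^2p_{FF'}\ge cs_{FF'}$ and $s_{FF'}$ is at least a positive power of $n$, a Chernoff bound shows that for small $c_1$ all selections succeed with high probability.

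Let $X$ be the set of ends of selected edges. Each cell contains at most one of them, so
\begin{align*}
 \sum_F\sum_{x\in X\cap F}(f(x)-f_F)^2
 &\le2C_1\cE(f)+2\sum_F\sum_{\text{cells }Q\subseteq F}(f_Q-f_F)^2\\
 &\le\Bigl(2C_1+\frac{2\max_F\sP(F)}m\Bigr)\cE(f).
\end{align*}
The last coefficient is bounded, because $w^{a-1}\log^Cn=o(m)$. For a selected edge $xy$ with $x\in F$ and $y\in F'$ we have
\begin{equation}\label{eq:three}
 (f_F-f_{F'})^2\le3(f_F-f(x))^2+3(f(x)-f(y))^2+3(f(y)-f_{F'})^2 .
\end{equation}
Summing over the selected edges gives \eqref{eq:coarse}.
\end{proof}

\section{Edges between hubs}\label{sec:dense}

In this section $\gamma\le a$ and $b=\gamma<2$. The long edges that we use now join vertices of weight close to $\sqrt n$, and each such vertex carries many of them. We write $X\lesssim Y$ for $X\le Y\log^Cn$, and $\langle g\rangle_S$ for the mean of $g$ over $S$.

\begin{lemma}\label{lem:hubmeans}
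With high probability every fine box satisfies $\sP(F)\lesssim w^{\gamma-1}$, and
\begin{equation}\label{eq:hubmeans}
 \bigl\langle(f-f_F)^2\bigr\rangle_{V_t(F)}\lesssim w^{\gamma-2}\cE_F(f)
\end{equation}
for all $f$ and all powers of two $t\in[n^{1/2-4\eps},n^{1/2+4\eps}]$.
\end{lemma}

\begin{proof}
Work on $\Omega$ and the event of Lemma~\ref{lem:regular}. If $S,S'\subseteq Q$ and every vertex of $S$ is equal or adjacent to every vertex of $S'$, then
\begin{equation}\label{eq:complete}
 \frac1{|S||S'|}\sum_{x\in S,\,y\in S'}(f(x)-f(y))^2\le\frac{2\cE_Q(f)}{|S||S'|}.
\end{equation}
Let $t(u)$ be the least power of two that is at least $\sqrt u\log^2n$. Since $\gamma<2$, there is a scale $u_0\in[\ell,\log^Cn]$ such that $t(u)\ge\ell^2$ and $u\,t(u)^{-\gamma}\ge\log^3n$ for all $u\ge u_0$. For a box $Q$ of scale $u\ge u_0$ put $H(Q)=V_{t(u)}(Q)$ and $z_Q=\langle f\rangle_{H(Q)}$. By Lemma~\ref{lem:regular}(iii), $|H(Q)|\gtrsim u^{1-\gamma/2}$.

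If $Q'$ is a child of $Q$ with scale at least $u_0$, then $H(Q')$ and $H(Q)$ are completely joined by Lemma~\ref{lem:regular}(ii). So \eqref{eq:complete} gives $(z_{Q'}-z_Q)^2\lesssim u^{\gamma-2}\cE_Q(f)$. We multiply by the volume, sum over the boxes of each level, and apply the triangle inequality in $\ell^2(F)$ across levels. For every scale $u\in[u_0,w]$ this yields
\begin{equation}\label{eq:chain}
 u\sum_{Q\subseteq F\text{ of scale }u}(z_Q-z_F)^2\lesssim w^{\gamma-1}\cE_F(f).
\end{equation}
In a box $Q$ of scale $u_0$, the anchors and the heavy vertices lie in one component of $G[Q]$. Hence $(\tilde f(x)-z_Q)^2\lesssim\cE_Q(f)$ for $x\in Q$. Together with \eqref{eq:chain} this gives
\[
 \sum_{x\in F}(\tilde f(x)-z_F)^2\lesssim w^{\gamma-1}\cE_F(f).
\]
Thus $\sP(F)\lesssim w^{\gamma-1}$ and $(f_F-z_F)^2\lesssim w^{\gamma-2}\cE_F(f)$. It suffices to prove \eqref{eq:hubmeans} with $z_F$ in place of $f_F$.

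First let $t$ be any power of two with $t(u_0)\le t\le t(w)$. Take the largest scale $u\le w$ with $t(u)\le t$, so that $t\le Ct(u)$. In each box $Q\subseteq F$ of scale $u$, the set $V_t(Q)$ has size comparable to $ut^{-\gamma}$ and is completely joined to $H(Q)$. By \eqref{eq:complete}, $\langle(f-z_Q)^2\rangle_{V_t(Q)}\lesssim u^{\gamma-2}\cE_Q(f)$. Averaging over the $w/u$ boxes and using \eqref{eq:chain} gives
\[
 \bigl\langle(f-z_F)^2\bigr\rangle_{V_t(F)}\lesssim w^{-1}(u^{\gamma-1}+w^{\gamma-1})\,\cE_F(f),
\]
as required.

Now let $t(w)<t\le n^{1/2+4\eps}$, and put $t'=t(w)^2/t$. The previous case applies to $t'$. The sets $V_t(F)$ and $V_{t'}(F)$ are completely joined. For small $\eps$, Lemma~\ref{lem:regular}(iii) applies to both and gives $|V_t(F)||V_{t'}(F)|\gtrsim w^{2-\gamma}$. So \eqref{eq:complete} transfers the bound from $t'$ to $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coarse} for $\gamma\le a$]
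Only \eqref{eq:coarse} remains to be proved. Give each pair $\{F,F'\}$ an order, and write $r=r_{FF'}$. Consider the pairs $(t,t')$ of powers of two such that $n^{1/2-\eps}\le t\le n^{1/2}$ and
\[
 tt'=r\quad\text{if }\gamma<a,\qquad\qquad n^{-\eps}r\le tt'\le r\quad\text{if }\gamma=a .
\]
Their number has order $(\log n)^\sigma$, and both coordinates lie in the range of Lemma~\ref{lem:hubmeans}.

Condition on weights satisfying Lemma~\ref{lem:regular}(iii). Each edge between $V_t(F)$ and $V_{t'}(F')$ is present independently with probability at least $c(tt'/r)^a=c(tt'/r)^\gamma$. Thin these edges to exactly that probability, and call the resulting bipartite graph $L$. The expected degrees on its two sides have orders $w(t/r)^\gamma$ and $w(t'/r)^\gamma$. Both are at least a positive power of $n$, since $\gamma<2$ and $\eps$ is small. So with high probability all degrees in all these graphs are within a factor two of their means. Then $L$ has order $w^2r^{-\gamma}$ edges, and each end of a uniform edge of $L$ has density at most four with respect to the uniform law on its side.

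Sum \eqref{eq:three} over the edges of $L$ and apply \eqref{eq:hubmeans}. This gives
\[
 w^2r^{-\gamma}(f_F-f_{F'})^2\le C\sum_{xy\in L}(f(x)-f(y))^2
 +w^2r^{-\gamma}\,w^{\gamma-2}(\log n)^C\bigl(\cE_F(f)+\cE_{F'}(f)\bigr).
\]
Now sum over $(t,t')$ and over $\{F,F'\}$. The graphs $L$ are edge-disjoint, so the first terms on the right total at most $C\cE(f)$. By \eqref{eq:row}, the second terms total at most $(w/\rho)^{\gamma-1}(\log n)^C\cE(f)$, which is at most $\cE(f)$ for large $n$.
\end{proof}

\section{A spanning comparison}\label{sec:span}

We first turn the preceding estimates into a Poincar\'e inequality for the means $f_F$. Put $\theta=b-1$ if $b\le b_*$ and $b<2$, and $\theta=2/d$ otherwise. If $d\le2$ and $b=2$, read $T(v)=v^{2/d}$.

\begin{lemma}\label{lem:means}
With high probability $\sP(F)\le w^\theta\log^Cn$ for every $F$, and for every scale $v\ge2^{-d}n^{1-\eps}$ and every $f$,
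\begin{equation}\label{eq:means}
 \sum_{B\text{ of scale }v}\ \min_z\ w\sum_{F\subseteq B}(f_F-z)^2\le C\,T(v)\,\cE(f).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $b\le b_*$ and $b<2$. The bound on $\sP(F)$ is in Proposition~\ref{prop:coarse}. Take a scale $r\in[\rho,v]$ and a box $B$ of scale $v$. Let $D_r(B)$ be the sum of $(f_F-f_{F'})^2$ over pairs of fine boxes in $B$ that lie in the same box of scale $r$, or in two such boxes sharing a face. All these pairs have $r_{FF'}\le Cr$.

For a box $Q$ of scale $r$, let $g_Q$ be the mean of $f_F$ over $F\subseteq Q$. Then $\sum_{F\subseteq Q}(f_F-g_Q)^2$ equals $w/r$ times the sum over pairs within $Q$. For adjacent $Q,Q'$, the quantity $(g_Q-g_{Q'})^2$ is at most $(w/r)^2$ times the sum over pairs between them. The Poincar\'e inequality on a grid of side $(v/r)^{1/d}$ therefore gives
\[
 \min_z w\sum_{F\subseteq B}(f_F-z)^2\le C(v/r)^{2/d}\,\frac{w^2}r\,D_r(B).
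\]
If $b<b_*$, take $r=v$, sum over $B$, and apply \eqref{eq:coarse}. If $b=b_*=1+2/d$, the right side is $Cv^{2/d}w^2r^{-b}D_r(B)$. Average it over all scales $r\in[\rho,v]$, of which there are at least $c\log n$. A given pair $\{F,F'\}$ receives total weight $\sum_{r\ge r_{FF'}/C}r^{-b}\le Cr_{FF'}^{-b}$. So \eqref{eq:coarse} gives \eqref{eq:means} with the additional factor $1/\log n$ that appears in \eqref{eq:T}.

In the remaining cases we use the paths of Lemma~\ref{lem:frame}(iii). A path of level $k$ has at most $Cv_k$ edges, and it meets at most $Cv_k$ paths of level at most $k$. Since $v_k\le\ell$, the sum of $(\tilde f(x)-\tilde f(y))^2$ over lattice pairs in $F$ is at most $C\ell^2\cE_F(f)$. Hence $\sP(F)\le C\ell^2w^{2/d}$.

Let $F$ and $F'$ share a face. For an edge $e$, let $c_e$ count the lattice pairs in $F\cup F'$ whose path uses $e$. These paths stay in $F\cup F'$. Charging each intersection of two paths to the one of higher level, and using \eqref{eq:anchors}, we get
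\[
 \sum_ec_e^2\le C\sum_{x\in F\cup F'}v_{j(x)}^2\le Cw .
\]
The $\ell^1$ Poincar\'e inequality on the rectangle $F\cup F'$, followed by Cauchy--Schwarz, gives
\[
 |f_F-f_{F'}|\le Cw^{1/d-1}\sum_{e=xy}c_e|f(x)-f(y)|\le Cw^{1/d-1/2}\,\cE_{F\cup F'}(f)^{1/2}.
\]
The Poincar\'e inequality on the grid of fine boxes in $B$, which has side $(v/w)^{1/d}$, now yields \eqref{eq:means} with $T(v)=v^{2/d}$.
\end{proof}

So far only anchors have been given mass. The last lemma extends the comparison to all of $\cC$ with its degree measure. Its block construction is that of~\cite[Lemma 4.2]{Kov}.

\begin{lemma}\label{lem:blocks}
With high probability $\cC$ contains all anchors, and it has a partition $(\cC_F)$ indexed by the fine boxes such that $cw\le\vol(\cC_F)\le Cw$ and, for all $f$,
\begin{equation}\label{eq:blocks}
 \sum_F\sum_{x\in\cC_F}\deg(x)(f(x)-f_F)^2\le(\log n)^C\bigl(1+\max_F\sP(F)\bigr)\cE(f).
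\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the set of vertices that are anchors or heavy. On $\Omega$ and the event of Lemma~\ref{lem:regular}, the set $K$ lies in one component of $G$. Every vertex that is not heavy has degree at most $C\ell^2$. For heavy $x\in F$, averaging over the anchors of $Q(x)$ gives
\[
 \deg(x)(f(x)-f_F)^2\le C\ell^2\sum_{\text{anchors }y\in Q(x)}\bigl[(f(x)-f(y))^2+(f(y)-f_F)^2\bigr].
\]
Each pair $xy$ with $y\ne x$ in this sum is an edge. By Lemma~\ref{lem:regular}(i), a given $y$ lies in $Q(x)$ for at most $C\log n$ heavy vertices $x$. Also $f(y)=\tilde f(y)$ at every anchor. It follows that
\begin{equation}\label{eq:K}
 \sum_F\sum_{x\in K\cap F}\deg(x)(f(x)-f_F)^2\le(\log n)^C\bigl(1+\max_F\sP(F)\bigr)\cE(f).
\end{equation}

Put $D=\TT\setminus K$, which is empty in setting (A). Reveal the weights, $G'$, and the edges of $G''$ inside $D$. With high probability $G[D]$ has maximum degree $\Delta\le C\ell^2$. Let $L=\lceil\ell^a\log^2n\rceil$. Declare each component of $G[D]$ with fewer than $L$ vertices to be a block. Divide every other component into connected blocks with between $L$ and $(\Delta+1)L$ vertices. To do this, root a spanning tree, repeatedly remove a minimal subtree of descendants with at least $L$ vertices, and add what is left to a neighboring block.

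The edges of $G''$ between $D$ and the anchors are still unrevealed. Each $x\in D$ has an anchor in $Q_{j_*}(x)$ and is joined to it with probability at least $c\ell^{-a}$, independently over $x$. So a block with at least $L$ vertices has no edge to $K$ with probability at most $\exp(-c\log^2n)$. With high probability all these blocks are attached to $K$. A smaller block is either attached to $K$ or is a whole component of $G$. By \eqref{eq:anchors}, $\cC$ is therefore the union of $K$ and the attached blocks.

For each attached block $S$ choose one edge to a vertex $y_S\in K$. Let $\cC_F$ consist of $K\cap F$ and the blocks with $y_S\in F$. Let $\cE_S^+(f)$ be the energy on the edges inside $S$ together with its chosen edge. Since block sizes and the degrees in $D$ are polylogarithmic, for $y_S\in F$ we have
\[
 \sum_{x\in S}\deg(x)(f(x)-f_F)^2\le(\log n)^C\bigl[\cE_S^+(f)+(f(y_S)-f_F)^2\bigr].
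\]
The edge sets of different blocks are disjoint, and at most $\deg(y)$ blocks choose a given $y$. Summing and using \eqref{eq:K} gives \eqref{eq:blocks}.

Finally, $\vol(\cC_F)\ge cw$ by \eqref{eq:anchors}. A block of $\cC_F$ that is not contained in $F$ has an edge between different fine boxes in its edge set. So Lemma~\ref{lem:regular}(iv) gives $\vol(\cC_F)\le\vol(F)+n^{1-4\eps}\log^Cn\le Cw$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Replace $v$ by the scale about $v$, which changes $T(v)$ by a bounded factor. For each box $B$ of this scale take the part $\bigcup_{F\subseteq B}\cC_F$. Its volume has order $v$, and for $v=n$ there is a single box. Extend $f$ by zero outside $\cC$, and let $z_B$ attain the minimum for $B$ in \eqref{eq:means}. By Lemmas~\ref{lem:means} and~\ref{lem:blocks}, the left side of \eqref{eq:local} is at most
\begin{multline*}
 2\sum_F\sum_{x\in\cC_F}\deg(x)(f(x)-f_F)^2+2\sum_B\sum_{F\subseteq B}\vol(\cC_F)(f_F-z_B)^2\\
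 \le\bigl(w^\theta\log^Cn+C\,T(v)\bigr)\cE(f).
\end{multline*}
Since $w\le Cn^{-2\eps}v$ and $T(v)\ge v^\theta/\log^3n$, the first term in the last bracket is $o(T(v))$.
\end{proof}

\end{document}
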